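\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\up}{\mathbin{\nearrow}}
\newcommand{\dn}{\mathbin{\searrow}}
\newcommand{\op}{\mathbin{\vartriangleleft}}
\newcommand{\cl}{\mathbin{\vartriangleright}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\ZQ}{\widetilde{\zeta}^{\,Q}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Integral expressions for shifted shapes]{Integral expressions for Schur and Schur $Q$-multiple zeta values of shifted shape}
\author{Claude}
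\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirose, Murahara, and Onozuka wrote every Schur multiple zeta value with a diagonally constant index as one Yamamoto integral. Their posets are skew diagrams with labels of a restricted kind. We extend the theorem to shifted skew diagrams and remove the restriction on the labels. Every convergent Yamamoto integral on a shifted skew diagram with diagonally constant labels is an explicit signed Schur $Q$-multiple zeta value, and every such value with a positive diagonally constant index occurs. As consequences, we obtain a two-one formula for all shapes and show that the duality relations hold for the truncations of the new series.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Schur multiple zeta values of shifted shape}
We order the set $\{(i,j)\in\mathbb{Z}^2:1\le i\le j\}$ componentwise and draw $(i,j)$ as a box in row $i$ and column $j$. A shifted skew diagram is a difference of two finite downward closed subsets. In this paper, a \emph{diagram} is a nonempty, edge-connected shifted skew diagram. Every connected skew Young diagram becomes a diagram when it is moved far enough to the right. We call a diagram \emph{ordinary} if it is a translate of a skew Young diagram.

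The \emph{diagonals} of a diagram $\lambda$ are the nonempty level sets of $j-i$, listed from the upper right to the lower left. The first diagonal has one box. The last has one box if and only if $\lambda$ is ordinary. We write $\nu(c)=a$ if $c$ is the $a$-th smallest box of its diagonal.

An \emph{index} is a map $\bk:\lambda\to\mathbb{Z}_{\ge0}$, and its weight $\wt(\bk)$ is the sum of its entries. It is \emph{positive} if no entry is $0$, and \emph{admissible} if $\bk(c)\ge2$ at every corner, that is, at every maximal box $c$. It is \emph{diagonally constant} if it is constant on each diagonal.

We attach two series to an index. A semi-standard tableau is a map $T:\lambda\to\mathbb{N}=\{1,2,\dots\}$ which increases weakly along rows and strictly down columns. For a positive admissible index, put
\begin{equation}\label{eq:zeta}
\zeta(\bk)=\sum_{T\text{ semi-standard}}\ \prod_{1\le a<b\le l}\frac{m_b-m_a}{m_b+m_a}\ \prod_{c\in\lambda}\frac{1}{T(c)^{\bk(c)}},
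\end{equation}
where $m_1<\dots<m_l$ are the values of $T$ on the last diagonal. If $\lambda$ is ordinary, the first product is empty, and $\zeta(\bk)$ is the Schur multiple zeta value (SMZV) of Nakasuji, Phuksuwan, and Yamasaki \cite{NPY}. One column gives the multiple zeta value $\zeta(k_1,\dots,k_r)=\sum_{0<n_1<\dots<n_r}n_1^{-k_1}\cdots n_r^{-k_r}$, and one row gives the multiple zeta-star value.

A \emph{marked tableau} is a map $T:\lambda\to\{1'<1<2'<2<\cdots\}$ which increases weakly along rows and columns, repeats no marked letter in a row, and repeats no unmarked letter in a column. With $|m'|=|m|=m$, put
\begin{equation}\label{eq:ZQ}
\ZQ_N(\bk)=\sum_{\substack{T\text{ marked}\\ \max|T|\le N}}\ \prod_{c\in\lambda}\frac{(-1)^{(\bk(c)-1)(|T(c)|-\nu(c))}}{|T(c)|^{\bk(c)}},
\qquad \ZQ(\bk)=\lim_{N\to\infty}\ZQ_N(\bk),
\end{equation}
whenever the limit exists. If all entries of $\bk$ are odd, no signs occur, and $\ZQ(\bk)$ is the Schur $Q$-multiple zeta value $\zeta^Q(\bk)$ of Nakasuji and Takeda \cite{NT}. Their Schur $P$-multiple zeta value differs from it by a power of $2$. In general, we call $\ZQ(\bk)$ a \emph{signed} Schur $Q$-multiple zeta value.

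\subsection{Yamamoto's integral expression}
A $2$-labeled poset is a finite poset $X$ with a map $\delta:X\to\{\circ,\bullet\}$. It is admissible if its maximal elements are labeled $\circ$ and its minimal elements are labeled $\bullet$. Yamamoto \cite{Y1} attached to such a poset the convergent integral
\[
I(X)=\int_{\substack{t\in(0,1)^X\\ t_p<t_q\text{ if }p<q}}\ \prod_{p\in X}\omega_{\delta(p)}(t_p),
\qquad \omega_\circ(t)=\frac{dt}{t},\quad \omega_\bullet(t)=\frac{dt}{1-t}.
\]
It is a sum of multiple zeta values of weight $|X|$, one for each linear extension of $X$. By a \emph{labeled diagram} we mean a diagram, with its componentwise order, whose labels are constant on each diagonal.

Expressions by one such integral were found for rows in \cite{Y1}, for anti-hooks in \cite{KY}, and for ribbons in \cite{NPY}. Hirose, Murahara, and Onozuka \cite[Theorem 1.2]{HMO} obtained one for every SMZV with a diagonally constant index. Yamamoto \cite{Y2} proved a finite version of their identity, Tsuruta \cite{Ts} gave a $q$-analogue of that version, and Fan, Lin, and Yu \cite{FLY} treated diagrams wrapped around a cylinder. All of these results concern semi-standard tableaux on unshifted shapes.

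The posets of \cite{HMO} are labeled diagrams subject to two restrictions. They are ordinary, and every diagonal labeled $\circ$ is obtained by moving the preceding diagonal one row down. In particular, this class is not stable under the substitution $t\mapsto1-t$.

\subsection{Main theorem}
Our result removes both restrictions. The posets and indices in it are described explicitly in Theorem \ref{main2}.

\begin{thm}\label{main1}
\begin{enumerate}
\item Let $\bk$ be a positive, admissible, diagonally constant index on any diagram. Then each of $\zeta(\bk)$ and $\ZQ(\bk)$ is Yamamoto's integral of one admissible labeled diagram with $\wt(\bk)$ vertices.
\item Conversely, let $X$ be any admissible labeled diagram. Then
\[
I(X)=\ZQ(X^\sharp)
\]
for an admissible, diagonally constant index $X^\sharp$ of weight $|X|$.
\end{enumerate}
\end{thm}

The assertion about $\zeta(\bk)$ for ordinary diagrams is the theorem of \cite{HMO}. Its extension to shifted diagrams follows from their method and a formula of de Bruijn \cite{dB}. The main content of Theorem \ref{main1} lies in the assertions about $\ZQ$, for which we expand in Legendre polynomials instead of powers of $t$. For a positive index on one row, the formula for $\ZQ$ is equivalent, by \cite{Y1}, to Zhao's generalized two-one formula \cite{Z}. Charlton \cite{C} described Zhao's formula by cutting a word into alternating blocks, and our map $X\mapsto X^\sharp$ builds on that description.

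We keep the assumption that $\bk$ is diagonally constant. Section \ref{sec:sharp} shows that Theorem \ref{main1}(1) becomes false if this assumption, or the sign in \eqref{eq:ZQ}, is dropped.

\begin{ex}\label{ex1}
On the diagram $\{(1,1),(1,2),(2,2)\}$, the theorem gives
\begin{align*}
\zeta\begin{pmatrix}2&1\\&2\end{pmatrix}
&=\sum_{0<a\le b<c}\frac{c-a}{c+a}\cdot\frac1{a^2bc^2}=\zeta(1,2,2)+\zeta(2,1,2),\\
\zeta^Q\begin{pmatrix}3&1\\&3\end{pmatrix}
&=8\zeta(3,1,3)+4\zeta(3,4)+4\zeta(4,3)\\
&=6\zeta(1,1,2,1,2)+6\zeta(1,2,1,1,2).
\end{align*}
The last expression in each formula is the sum over the linear extensions of a labeled diagram. Applying both parts of the theorem to the same integral, we also get
\[
\zeta\begin{pmatrix}2&1\\1&2\end{pmatrix}=\ZQ\begin{pmatrix}0&2&1\\1&0&2\end{pmatrix}.
\]
\end{ex}

\section{Formal description of Theorem \ref{main1}}

We encode diagrams by words, following \cite[Section 2]{HMO}.

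\begin{defn}
A \emph{step} is one of the symbols $\up,\dn,\op,\cl$. For sequences $x=(x_1,\dots,x_l)$ and $y=(y_1,\dots,y_{l'})$, the \emph{chain of type $r$} is the following list:
\[
\begin{array}{c|c|l}
r&l'&\text{chain}\\ \hline
\up&l&x_1,y_1,x_2,\dots,x_l,y_l\\
\dn&l&y_1,x_1,y_2,\dots,y_l,x_l\\
\op&l+1&y_1,x_1,y_2,\dots,x_l,y_{l+1}\\
\cl&l-1&x_1,y_1,x_2,\dots,y_{l-1},x_l
\end{array}
\]
We denote by $r\mapsto r'$ the involution which exchanges $\up$ and $\dn$ and fixes $\op$ and $\cl$.
\end{defn}

Let $x$ and $y$ be two consecutive diagonals of a diagram, each listed in increasing order. Their union is totally ordered, and its increasing enumeration is a chain of exactly one type. These chains generate the order of the diagram. Thus a diagram with $s$ diagonals is described, up to translation, by steps $r_1,\dots,r_{s-1}$. The lengths $l_1=1,l_2,\dots,l_s$ of the diagonals are determined by the table, and a sequence of steps occurs if and only if all $l_i$ are positive.

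We write a diagonally constant index as $k_1r_1\cdots r_{s-1}k_s$. Its $i$-th diagonal contains a corner if and only if
\begin{equation}\label{eq:corner}
(i=1\text{ or }r_{i-1}\in\{\up,\op\})\quad\text{and}\quad(i=s\text{ or }r_i\in\{\dn,\cl\}).
\end{equation}
Likewise, we write a labeled diagram as $u=d_1\rho_1\cdots\rho_{s-1}d_s$, with labels $d_i$ and steps $\rho_i$. Let $\tau_{\updownarrow}(u)$ be the word obtained by exchanging $\circ$ and $\bullet$ and replacing each $\rho_i$ by $\rho_i'$. This operation reverses the order of the poset.

\begin{defn}[\cite{HMO}]
For a positive index $\bk=k_1r_1\cdots r_{s-1}k_s$, let $\theta(\bk)$ be the labeled diagram obtained by replacing each $k_i$ by $\bullet(\up\circ)^{k_i-1}$.
\end{defn}

\begin{defn}\label{def:sharp}
Let $u=d_1\rho_1\cdots\rho_{s-1}d_s$ be a labeled diagram. Its \emph{normalized steps} are $r_i=\rho_i$ if $d_i=\bullet$, and $r_i=\rho_i'$ if $d_i=\circ$. Replace every label by the entry $1$. If $d_i=d_{i+1}$, replace $\rho_i$ by $r_i$. If $d_i\ne d_{i+1}$, replace $\rho_i$ as follows:
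\[
\begin{array}{c|cccc}
r_i&\up&\dn&\op&\cl\\ \hline
\text{replacement}&\quad+\quad&\quad{}\dn0\up{}\quad&\quad{}\op0\up{}\quad&\quad{}\dn0\cl{}\quad
\end{array}
\]
After performing the additions, we obtain an index, which we denote by $u^\sharp$.
\end{defn}

Each replacement changes the length of the diagonal in the same way as $\rho_i$, and an inserted diagonal has the length of one of its neighbors. Hence $u^\sharp$ is an index on a diagram, and its weight is the number of vertices of $u$. For example,
\[
({\bullet}\op{\bullet}\up{\circ}\dn{\bullet})^\sharp=1\op3,\qquad
({\bullet}\op{\bullet}\up{\circ}\cl{\bullet})^\sharp=1\op2\dn0\cl1 .
\]
These are the indices of the two $Q$-values in Example \ref{ex1}.

We call a diagonally constant index \emph{reduced} if each $0$ stands between two positive entries, in one of the three patterns of the table. Positive diagonally constant indices are reduced. We say that the $i$-th diagonal of $u$ is
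\begin{itemize}
\item \emph{right-bounded} if $i<s$ and $r_i\in\{\up,\op\}$;
\item \emph{left-bounded} if $i>1$, and either $d_{i-1}=d_i$ and $r_{i-1}\in\{\dn,\cl\}$, or $d_{i-1}\ne d_i$ and $r_{i-1}\in\{\up,\cl\}$.
\end{itemize}

\begin{lem}\label{lem:adm}
The map $u\mapsto u^\sharp$ sends the labeled diagrams onto the reduced indices, and its fibers are the pairs $\{u,\tau_\updownarrow(u)\}$. Moreover, the following are equivalent:
\begin{enumerate}
\item[(a)] $u$ is admissible;
\item[(b)] every diagonal of $u$ is left-bounded or right-bounded;
\item[(c)] $u^\sharp$ is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
Write each positive entry of a reduced index as $1+\dots+1$, and read Definition \ref{def:sharp} backwards. This recovers the normalized steps and the places where the label changes. Only $d_1$ remains to be chosen, and the two choices are exchanged by $\tau_\updownarrow$.

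Suppose that $d_i=\bullet$. Only the largest vertex of the $i$-th diagonal can be maximal. It lies below a vertex of the next diagonal if and only if $\rho_i\in\{\up,\op\}$, and below a vertex of the preceding one if and only if $\rho_{i-1}\in\{\dn,\cl\}$. These conditions say that the diagonal is right-bounded and left-bounded, respectively. The case $d_i=\circ$ follows by applying $\tau_\updownarrow$. Hence (a) and (b) are equivalent.

The diagonals of $u$ which are merged into an entry $k\ge2$ always satisfy the condition in (b). By the table and \eqref{eq:corner}, a diagonal of $u$ which gives an entry $1$ violates it exactly when the corresponding diagonal of $u^\sharp$ contains a corner. A diagonal with entry $0$ never contains a corner. Hence (b) and (c) are equivalent.
\end{proof}

If $\bk$ is positive and admissible, then $\theta(\bk)$ is admissible. Indeed, a label $\circ$ always follows the step $\up$, and a maximal vertex labeled $\bullet$ would come from a corner with entry $1$. Therefore Theorem \ref{main1} follows from Lemma \ref{lem:adm} and the next statement.

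\begin{thm}\label{main2}
\begin{enumerate}
\item[(A)] For every admissible labeled diagram $u$, the limit $\ZQ(u^\sharp)$ exists, and $I(u)=\ZQ(u^\sharp)$.
\item[(B)] For every positive, admissible, diagonally constant index $\bk$, we have $\zeta(\bk)=I(\theta(\bk))$.
\end{enumerate}
\end{thm}

\section{A common form for the integral and the series}

From now on, an increasing sequence is strictly increasing. For a function $K(x,y)$, put $\bar K=1-K$. For sequences $x,y$ whose lengths are compatible with the step $r$, define
\begin{gather*}
D^K_{\up}(x,y)=\det\bigl(K(x_a,y_b)\bigr),\qquad
D^K_{\dn}(x,y)=\det\bigl(\bar K(x_a,y_b)\bigr),\\
D^K_{\op}(x,y)=\det\begin{pmatrix}1\ \cdots\ 1\\ K(x_a,y_b)\end{pmatrix},\\
D^K_{\cl}(x,y)=\det\bigl(\mathbf 1\bigm|\bar K(x_a,y_b)\bigr)=\det\bigl(K(x_a,y_b)\bigm|\mathbf 1\bigr).
\end{gather*}
Here $a$ numbers the rows, $b$ numbers the columns, and $\mathbf 1$ is a column of ones. Each of these functions is alternating in $x$ and in $y$. For real numbers, put
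\[
h(x,y)=\begin{cases}1&x<y,\\ 1/2&x=y,\\ 0&x>y.\end{cases}
\]
Since $\bar h(x,y)=h(y,x)$, transposition gives
\begin{equation}\label{eq:transpose}
D^h_{\dn}(x,y)=D^h_{\up}(y,x),\qquad D^h_{\cl}(x,y)=D^h_{\op}(y,x).
\end{equation}

The following two lemmas are variants of the well-known determinant for interlacing sequences and of the Cauchy--Binet formula.

\begin{lem}\label{lem:chain}
Let $x,y$ be increasing real sequences, and let $z_1,z_2,\dots$ be their chain of type $r$. Then $D^h_r(x,y)=\prod_j h(z_j,z_{j+1})$.
\end{lem}

\begin{proof}
Let $r={\up}$, and put $x_{l+1}=+\infty$. Subtracting from each row the next one, we obtain the entries
\[
h(x_a,y_b)-h(x_{a+1},y_b)=h(x_a,y_b)h(y_b,x_{a+1}).
\]
A permutation $\pi$ contributes only if $x_a\le y_{\pi(a)}\le x_{a+1}$ for all $a$. This forces $\pi$ to be the identity, whose term is the asserted product. The case $r={\op}$ follows by adjoining $x_0=-\infty$. The other two cases follow from \eqref{eq:transpose}.
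\end{proof}

\begin{lem}\label{lem:comp}
Let $\mu$ be a measure on a subset of $\mathbb{R}$, and let $K$ be bounded. Suppose that $L(\cdot,z)$ is integrable with integral $1$ for each $z$, and put $M(x,z)=\int K(x,y)L(y,z)\,d\mu(y)$. Then
\[
\int_{y\text{ increasing}}D^K_r(x,y)\det\bigl(L(y_a,z_b)\bigr)\prod_a d\mu(y_a)=D^M_r(x,z).
\]
The analogous formula holds for composition in the first variable.
\end{lem}

\begin{proof}
Since $D^K_r$ is alternating in $y$, the left-hand side is the integral of $D^K_r(x,y)\prod_bL(y_b,z_b)$ over all $y$. We integrate column by column. The entries $K$, $\bar K$, and $1$ become $M$, $\bar M$, and $1$. For the first variable, we use the rows.
\end{proof}

We consider two \emph{models}. Each consists of a set $\Omega\subset\mathbb{R}$, a measure $\mu$, a symmetric function $f$ on $\Omega^2$, and subsets $\Omega_N$ of finite measure:
\[
\renewcommand{\arraystretch}{1.4}
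\begin{array}{c|c|c|c|c}
&\Omega&\mu&f(x,y)&\Omega_N\\ \hline
\text{continuous}&(0,1)&dt/(1-t)&h(x,1-y)&(0,1-1/N)\\
\text{discrete}&\mathbb{N}&\mu(\{m\})=2/m&\frac12(-1)^{x-1}\delta_{x,y}&\{1,\dots,N\}
\end{array}
\]
Let $u$ be a labeled diagram with normalized steps $r_i$ and diagonals of lengths $l_i$. Put $K_i=h$ if $d_i=d_{i+1}$, and $K_i=f$ otherwise. In either model, define
\begin{equation}\label{eq:Z}
Z_N(u)=\varepsilon(u)\int\prod_{i=1}^{s-1}D^{K_i}_{r_i}(y^i,y^{i+1})\prod_{i,a}d\mu(y^i_a),
\qquad \varepsilon(u)=\prod_{d_i\ne d_{i+1}}(-1)^{\binom{l_{i+1}}2},
\end{equation}
where each $y^i$ runs over the increasing sequences in $\Omega_N^{l_i}$. We write $Z^{\mathrm c}_N$ and $Z^{\mathrm d}_N$ for the continuous and discrete versions.

\begin{lem}\label{lem:cont}
If $u$ is admissible, then $Z_N^{\mathrm c}(u)\to I(u)$ as $N\to\infty$.
\end{lem}

\begin{proof}
In $I(u)$, put $y=t$ at the vertices labeled $\bullet$ and $y=1-t$ at those labeled $\circ$. Every variable then carries the measure $\mu$. Let $y^i$ list the variables of the $i$-th diagonal in increasing order.

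If $d_i=d_{i+1}$, the inequalities between the two diagonals say that the chain of type $r_i$ of $y^i$ and $y^{i+1}$ is increasing. If $d_i\ne d_{i+1}$, they say the same for $y^i$ and $(1-y^{i+1}_{l_{i+1}},\dots,1-y^{i+1}_1)$. Reversing $l_{i+1}$ columns of a determinant multiplies it by $(-1)^{\binom{l_{i+1}}2}$. By Lemma \ref{lem:chain}, the integrand of \eqref{eq:Z}, multiplied by $\varepsilon(u)$, is therefore almost everywhere the indicator function of the domain of $I(u)$. The claim follows by monotone convergence.
\end{proof}

\begin{lem}\label{lem:disc}
For every $N$, we have $Z_N^{\mathrm d}(u)=\ZQ_N(u^\sharp)$.
\end{lem}

\begin{proof}
We first count the marked tableaux $T$ for which $|T|$ is a given weakly increasing filling. The conditions on the marks are that a box equal to its left neighbor is unmarked, and that a box equal to its lower neighbor is marked. They are compatible if and only if $|T|$ increases strictly along the diagonals. In that case there are $2^{|\lambda|-e}$ choices, where $e$ is the number of adjacent pairs of boxes with equal values. Put
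\[
W_k(m)=\prod_{a}\frac{2(-1)^{(k-1)(m_a-a)}}{m_a^k}.
\]
By Lemma \ref{lem:chain}, every diagonally constant index satisfies
\begin{equation}\label{eq:Qsum}
\ZQ_N(k_1r_1\cdots r_{s-1}k_s)=\sum_{m^1,\dots,m^s}\ \prod_{i=1}^sW_{k_i}(m^i)\prod_{i=1}^{s-1}D^h_{r_i}(m^i,m^{i+1}),
\end{equation}
where the $m^i$ are increasing sequences in $\{1,\dots,N\}$ of lengths $l_i$.

For increasing sequences $m,n$ of lengths $l,l'$, put $\widetilde D_r(m,n)=(-1)^{\binom{l'}2}D^f_r(m,n)$. In $Z_N^{\mathrm d}(u)$, each diagonal contributes $W_1$, a step between equal labels contributes $D^h_r$, and a step between different labels contributes $\widetilde D_r$. It suffices to prove that
\begin{align}
W_k(m)\widetilde D_{\up}(m,n)W_{k'}(n)&=\delta_{m,n}W_{k+k'}(m),\label{eq:r1}\\
\widetilde D_r(m,n)&=\sum_zD^h_r(m,z)W_0(z)D^h_{\up}(z,n)\qquad(r={\dn},{\op}),\label{eq:r2}\\
\widetilde D_{\cl}(m,n)&=\sum_zD^h_{\dn}(m,z)W_0(z)D^h_{\cl}(z,n),\label{eq:r3}
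\end{align}
with $z$ running over increasing sequences in $\mathbb{N}$. Indeed, these are the four replacements of Definition \ref{def:sharp}, and the entries of $z$ in a nonzero term are at most $N$ whenever those of $m$ and $n$ are.

Formula \eqref{eq:r1} holds because $\widetilde D_{\up}(m,n)=\delta_{m,n}\prod_a\frac12(-1)^{m_a-a}$. Next, for positive integers $x,y,z$, put $L(z,y)=2(-1)^{z-1}h(z,y)$. Cancelling neighboring terms, we find
\[
\sum_{z\ge1}L(z,y)=1,\qquad \sum_{z\ge1}h(x,z)L(z,y)=f(x,y).
\]
So \eqref{eq:r2} is Lemma \ref{lem:comp} for the counting measure. Finally, we have
\begin{equation}\label{eq:sym}
\widetilde D_{\cl}(m,n)=\widetilde D_{\op}(n,m).
\end{equation}
To see this, move the column $\mathbf 1$ in $\det(f\mid\mathbf 1)$ to the front, transpose, and use $\binom{l-1}2+(l-1)=\binom l2$. Now \eqref{eq:r3} follows from \eqref{eq:sym}, \eqref{eq:r2}, and \eqref{eq:transpose}.
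\end{proof}

\section{Proof of the main theorem}

\subsection{Integrals along a path}
Let $P_m$ be the Legendre polynomial of degree $m$. For $m\ge1$, put
\[
A_m(t)=\tfrac12(P_{m-1}+P_m)(2t-1),\qquad B_m(t)=\tfrac12(P_{m-1}-P_m)(2t-1).
\]
In this subsection, $\omega=dt/(1-t)$, and integrals are taken over $(0,1)$.

\begin{lem}\label{lem:leg}
The following statements hold.
\begin{enumerate}
\item[(i)] $A_m(0)=0$, $A_m(1)=1$, and $A_m(1-t)=(-1)^{m-1}B_m(t)$.
\item[(ii)] $dA_m=mB_m\,\omega$.
\item[(iii)] $1-A_n=2\sum_{m\ge1}h(m,n)B_m$.
\item[(iv)] $\int B_mB_n\,\omega=\delta_{m,n}/(2m)$.
\item[(v)] $\int|B_m|\,\omega=O(m^{-1/3})$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from $P_m(1)=1$ and $P_m(-x)=(-1)^mP_m(x)$. Part (ii) is the difference of the classical relations $P_m'-xP_{m-1}'=mP_{m-1}$ and $xP_m'-P_{m-1}'=mP_m$. The sum in (iii) telescopes.

If $m<n$, the polynomial $B_m/(1-t)$ has degree less than $n-1$. It is thus orthogonal to $B_n$ with respect to $dt$, which proves (iv) for $m\ne n$. By this case, (iii), and (ii),
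\[
\int B_m^2\,\omega=\int(1-A_m)B_m\,\omega=\frac1m\int(1-A_m)\,dA_m=\frac1{2m}.
\]

Since $|B_m|\le1$ on $[0,1]$ and $B_m(1)=0$, Markov's inequality for polynomials gives $|B_m(t)|\le2m^2(1-t)$. The interval $(1-m^{-3},1)$ therefore contributes at most $2/m$ to the integral in (v). By (iv) and the Cauchy--Schwarz inequality, the rest contributes at most $\sqrt{3\log m/(2m)}$.
\end{proof}

\begin{prop}\label{prop:path}
Let $v\ge1$ and $G_1,\dots,G_{v-1}\in\{h,\bar h,f,\bar f\}$. Assume that every $i\in\{1,\dots,v\}$ satisfies
\begin{equation}\label{eq:dom}
(i>1\text{ and }G_{i-1}\in\{\bar h,f\})\quad\text{or}\quad(i<v\text{ and }G_i\in\{h,f\}).
\end{equation}
Then
\[
\int_{\Omega^v}\prod_{i=1}^{v-1}G_i(y_i,y_{i+1})\prod_{i=1}^vd\mu(y_i)
\]
converges absolutely in both models, and its two values are equal.
\end{prop}

\begin{proof}
For a function $F$ on $(0,1)$ and a sequence $\varphi$, write
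\[
(GF)(t)=\int F(x)G(x,t)\,\omega(x),\qquad (G\varphi)(n)=\sum_{m\ge1}\frac2m\varphi(m)G(m,n).
\]
Put $F_1=1$, $\varphi_1=1$, $F_{i+1}=G_iF_i$, and $\varphi_{i+1}=G_i\varphi_i$. The continuous integrand is nonnegative, so the continuous value is $\int F_v\,\omega$.

We claim that, for every small $\eta>0$,
\begin{equation}\label{eq:growth}
\varphi_i(m)=O(m^\eta),\qquad\text{and}\qquad\varphi_i(m)=O(m^{\eta-1})\ \text{ if }G_{i-1}\in\{\bar h,f\}.
\end{equation}
By \eqref{eq:dom}, the second bound applies whenever $G_i\in\{\bar h,\bar f\}$ or $i=v$. The operator $h$ preserves the first bound, and $f$ turns the first bound into the second. The operator $\bar h$ preserves the second bound, and $\bar f$ turns the second into the first. So \eqref{eq:growth} follows by induction. The same argument with $|G_i|$ in place of $G_i$ proves absolute convergence in the discrete model.

Call a pair $(F,\varphi)$ \emph{matched} if $F\in L^1(dt)$ and $\varphi(m)=\int F\,dA_m$ for all $m\ge1$. Matched pairs form a vector space containing $(1,1)$. We need two facts about a matched pair $(F,\varphi)$.

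First, $(hF,h\varphi)$ and $(fF,f\varphi)$ are matched. Indeed, for $G=h$ and $G=f$ we have $\int G(x,t)\,dt=1-x$. Hence $GF\in L^1(dt)$, and Fubini's theorem applies. By Lemma \ref{lem:leg}(i)--(iii),
\begin{align*}
\int(hF)\,dA_n&=\int F\,(1-A_n)\,\omega=\sum_{m\ge1}\frac2m\varphi(m)h(m,n)=(h\varphi)(n),\\
\int(fF)\,dA_n&=\int F(x)A_n(1-x)\,\omega(x)=\frac{(-1)^{n-1}}n\varphi(n)=(f\varphi)(n).
\end{align*}

Second, if $\varphi(m)=O(m^{-3/4})$, then $F\in L^1(\omega)$ and
\begin{equation}\label{eq:mass}
\int F\,\omega=\sum_{m\ge1}\frac2m\varphi(m).
\end{equation}
Indeed, by Lemma \ref{lem:leg}(v), the series $\widetilde F=\sum_m2\varphi(m)B_m$ converges absolutely in $L^1(\omega)$, and hence in $L^1(dt)$. By (ii) and (iv), we have $\int\widetilde F\,dA_n=\varphi(n)$ for all $n$. The derivatives of the $A_n$ span all polynomials, so $F=\widetilde F$ almost everywhere. Since $\int B_m\,\omega=1/m$, termwise integration gives \eqref{eq:mass}.

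We now show by induction that each $(F_i,\varphi_i)$ is matched. If $G_i\in\{h,f\}$, the first fact gives the induction step. Suppose that $G_i=1-G$ with $G\in\{h,f\}$. By \eqref{eq:growth}, formula \eqref{eq:mass} applies to $(F_i,\varphi_i)$. If $c$ denotes the common value of its two sides, then
\[
(F_{i+1},\varphi_{i+1})=c\,(1,1)-(GF_i,G\varphi_i),
\]
which is matched. Finally, \eqref{eq:mass} for $(F_v,\varphi_v)$ is the required equality.
\end{proof}

\subsection{Marked tableaux}

\begin{proof}[Proof of Theorem \ref{main2}(A)]
By Lemmas \ref{lem:cont} and \ref{lem:disc}, it suffices to show that $Z_N^{\mathrm c}(u)$ and $Z_N^{\mathrm d}(u)$ tend to the same limit. We carry out the same computation in both models.

Put $S(y)=\prod_{a<b}\sgn(y_b-y_a)$. The function
\[
\Phi=S(y^s)\prod_{i=1}^{s-1}D^{K_i}_{r_i}(y^i,y^{i+1})
\]
is symmetric in the entries of each $y^i$ and vanishes when two of them agree. This is because $l_1=1$, while each other $y^i$ occurs in exactly two alternating factors. Therefore
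\begin{equation}\label{eq:unordered}
Z_N(u)=\frac{\varepsilon(u)}{l_1!\cdots l_s!}\int\Phi\prod_{i,a}d\mu(y^i_a),
\end{equation}
where now all variables run independently over $\Omega_N$.

If $y$ has even length, $S(y)$ is the Pfaffian of the matrix with entries
\[
\sgn(y_b-y_a)=h(y_a,y_b)-\bar h(y_a,y_b);
\]
see \cite{dB}. Indeed, both functions are alternating and equal $1$ on increasing sequences. For odd length, the same formula holds after adjoining $+\infty$ to $y$, which borders the matrix by constants.

Expand this Pfaffian and all determinants in $\Phi$ into monomials in $h,\bar h,f,\bar f$. For a step $\cl$, use the form $\det(\mathbf 1\mid\bar h)$ if $K_i=h$, and the form $\det(f\mid\mathbf 1)$ if $K_i=f$. The list of monomials and their coefficients depends only on $u$.

Fix a monomial, and consider the graph whose vertices are all the variables $y^i_a$ and whose edges are the factors. A vertex has at most one edge to the preceding diagonal. It has at most one other edge, which leads to the next diagonal if $i<s$ and comes from the Pfaffian if $i=s$. There is no cycle, because a vertex of a cycle with minimal $i$ would have two edges of the latter kind. So the graph is a disjoint union of paths, and the integral of the monomial is the product of the integrals along these paths.

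We check that each path satisfies \eqref{eq:dom}. If the $i$-th diagonal is right-bounded, every entry in the row of $y^i_a$ in $D^{K_i}_{r_i}$ is a value of $h$ or $f$. So $y^i_a$ is the first argument of a factor $h$ or $f$. If the diagonal is left-bounded, then by our choice of forms every entry in the column of $y^i_a$ in $D^{K_{i-1}}_{r_{i-1}}$ is a value of $\bar h$ or $f$. So $y^i_a$ is the second argument of a factor $\bar h$ or $f$. By Lemma \ref{lem:adm}, every vertex falls under one of these cases. Exchanging the arguments of a factor exchanges $h$ and $\bar h$ and fixes $f$ and $\bar f$, in both models. Hence \eqref{eq:dom} holds when a path is read from one end to the other.

By Proposition \ref{prop:path}, the integral along each path tends to the same finite limit in both models as $N\to\infty$. Since \eqref{eq:unordered} is a fixed polynomial in finitely many such integrals, the proof is complete.
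\end{proof}

\subsection{Semi-standard tableaux}
The induction below is that of \cite[Section 4]{HMO}, written in the notation of Section 3. We add only the integration over the last diagonal.

\begin{proof}[Proof of Theorem \ref{main2}(B)]
For increasing sequences $m\in\mathbb{N}^l$ and $t\in(0,1)^l$, put $\Pi(m)=m_1\cdots m_l$ and $V(m,t)=\det(m_at_b^{m_a-1})$. This generalized Vandermonde determinant is positive. For single arguments, put $E(m,t)=t^m$ and $H(m,n)=h(m+\frac12,n)$. By Lemma \ref{lem:chain}, $D^H_r(m,n)$ is $1$ if $m$ and $n$ satisfy the semi-standard conditions on two diagonals joined by the step $r$, and is $0$ otherwise.

Apply Lemma \ref{lem:comp} in the first variable with the function $mx^{m-1}$, and in the second variable with the function $(1-t)t^{n-1}$. We obtain
\begin{align}
\int_{x\text{ increasing}}V(m,x)D^h_r(x,t)\,dx&=D^E_r(m,t),\label{eq:m1}\\
\frac{D^E_r(m,t)}{\prod_b(1-t_b)}&=\sum_{n\text{ increasing}}D^H_r(m,n)\frac{V(n,t)}{\Pi(n)}.\label{eq:m2}
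\end{align}
Directly from the definitions, we also have
\begin{equation}\label{eq:m3}
\frac{D^E_{\up}(m,t)}{\prod_bt_b}=\frac{V(m,t)}{\Pi(m)}.
\end{equation}

We integrate out the diagonals of $\theta(\bk)$ one at a time, beginning with the first. When we reach the $e$-th of the $k_i$ diagonals which replace the entry $k_i$, the density on that diagonal, including its own forms $\omega$, is
\[
\sum_{m^1,\dots,m^i}\frac{V(m^i,t)}{\Pi(m^1)^{k_1}\cdots\Pi(m^{i-1})^{k_{i-1}}\Pi(m^i)^{e}}.
\]
Here the sum runs over the semi-standard fillings of the first $i$ diagonals of $\lambda$. For $i=e=1$, this is the geometric series for $1/(1-t)$. The induction step is \eqref{eq:m1}, followed by \eqref{eq:m2} if the next label is $\bullet$ and by \eqref{eq:m3} if it is $\circ$. All terms are nonnegative, so sums and integrals may be exchanged.

For the last diagonal, we use the classical evaluation
\[
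\int_{0<t_1<\dots<t_l<1}V(m,t)\,dt=\prod_{a<b}\frac{m_b-m_a}{m_b+m_a},
\]
which combines de Bruijn's formula \cite{dB} with Schur's Pfaffian identity. The result is \eqref{eq:zeta}.
\end{proof}

\section{Two-one formulas and duality}

\subsection{A two-one formula for all shapes}
The two parts of Theorem \ref{main2} together give an identity between series.

\begin{cor}\label{cor:21}
Every positive, admissible, diagonally constant index $\bk$ satisfies
\[
\zeta(\bk)=\ZQ(\theta(\bk)^\sharp).
\]
In particular, if $a_1,\dots,a_s\ge0$ and the index on the right below is admissible, then
\[
\zeta\bigl((2\dn{})^{a_1}1\;r_1\cdots r_{s-1}\;(2\dn{})^{a_s}1\bigr)
=\zeta^Q\bigl((2a_1+1)\,r_1\cdots r_{s-1}\,(2a_s+1)\bigr).
\]
\end{cor}

\begin{proof}
The first formula is immediate. For the second, $\theta$ sends the block $(2\dn{})^{a}1$ to $({\bullet}\up{\circ}\dn{})^{a}{\bullet}$. All normalized steps inside this word are $\up$, so $\sharp$ sends it to $2a+1$. The steps $r_i$ join two labels $\bullet$ and are left unchanged. A corner with entry $1$ on the left would give one on the right, so the index on the left is admissible.
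\end{proof}

When all $r_i$ equal $\dn$, the second identity is the two-one formula conjectured by Ohno and Zudilin \cite{OZ} and proved by Zhao \cite{Z}.

\begin{rem}
For a positive, admissible, diagonally constant index with even entries, $\ZQ(\bk)$ is by definition a combination of alternating multiple zeta values. Theorem \ref{main2} shows that it is positive, and that it is a sum of non-alternating multiple zeta values of one weight and one depth. If all entries are odd, we may take this depth to be $(\wt(\bk)-|\lambda|)/2$, by choosing $d_1=\circ$ in Lemma \ref{lem:adm}.
\end{rem}

\subsection{Duality for the truncated series}
Let $u$ be an ordinary labeled diagram. Define $\tau_\leftrightarrow(u)$ by reversing the word $u$ and exchanging $\up$ with $\dn$ and $\op$ with $\cl$. Put $\tau=\tau_\updownarrow\tau_\leftrightarrow$. These three involutions preserve $I(u)$. In \cite[Section 5]{HMO}, they yield relations between SMZVs when both $u$ and its image have the form $\theta(\bk)$. The involution $\tau$ gives the duality of Nakasuji and Ohno \cite{NO}, which contains the classical duality. For the series $\ZQ$, no condition on the labels is needed, and the relations hold before passing to the limit.

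\begin{cor}
For every ordinary labeled diagram $u$, every $\sigma\in\{\tau_\updownarrow,\tau_\leftrightarrow,\tau\}$, and every $N$, we have
\[
\ZQ_N(\sigma(u)^\sharp)=\ZQ_N(u^\sharp).
\]
\end{cor}

\begin{proof}
By Lemma \ref{lem:adm}, we need only consider $\tau_\leftrightarrow$. By Lemma \ref{lem:disc}, it suffices to compare the factors of $Z^{\mathrm d}_N$. Between equal labels, the normalized steps are exchanged as in the definition of $\tau_\leftrightarrow$, and \eqref{eq:transpose} applies. Between different labels, the normalized steps $\up$ and $\dn$ are fixed, while $\op$ and $\cl$ are exchanged. Here we use \eqref{eq:sym} and the symmetry of $\widetilde D_{\up}$ and $\widetilde D_{\dn}$ in their two arguments.
\end{proof}

\begin{ex}
We have $\theta(1\up2)^\sharp=1\up2$ and $\theta(3)^\sharp=2\dn1$. Thus Corollary \ref{cor:21} turns both $\zeta(1,2)$ and $\zeta(3)$ into the same series
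\[
4\sum_{m,n\ge1}h(m,n)\frac{(-1)^{n-1}}{mn^2}.
\]
\end{ex}

\section{Necessity of the hypotheses}\label{sec:sharp}

\begin{prop}
\begin{enumerate}
\item The SMZV $\zeta\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$ is not $I(X)$ for any admissible $2$-labeled poset $X$ with five vertices.
\item If the signs in \eqref{eq:ZQ} are omitted, the value for the row $(1\ 2)$ is not $2^eI(X)$ for any $e\in\mathbb{Z}$ and any admissible $2$-labeled poset $X$ with three vertices.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Put $x=\zeta(1,4)=0.09655\ldots$ and $y=\zeta(2,3)=0.22881\ldots$. The standard relations in weight five give $\zeta(3,2)=5x+y$ and $\zeta(5)=6x+2y$. We split the sum according to whether $T(1,2)<T(2,1)$. By the classical duality, the SMZV equals
\[
2\zeta(1,1,1,2)+\zeta(2,1,2)+\zeta(1,1,3)+\zeta(2,3)+\zeta(1,2,2)=18x+7y=3\zeta(5)+y.
\]
Suppose that this is $I(X)$. After substituting $t\mapsto1-t$ if necessary, $X$ has one or two vertices labeled $\bullet$. If it has one, $I(X)$ is an integer multiple of $\zeta(5)$, which is impossible since $0<y<\zeta(5)$.

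If it has two, let $\alpha,\beta,\gamma$ count the linear extensions that give $\zeta(1,4)$, $\zeta(2,3)$, $\zeta(3,2)$, respectively. Then
\[
(\alpha+5\gamma-18)x=(7-\beta-\gamma)y,\qquad 0\le\beta+\gamma\le(18x+7y)/y<15.
\]
We have $7/3<y/x<19/8$, and every fraction strictly between these bounds has denominator at least $11$. Hence $\beta+\gamma=7$ and $\alpha+5\gamma=18$.

In particular $\alpha>0$, so no vertex labeled $\circ$ lies below one labeled $\bullet$. Thus $\alpha$ is the product of the numbers of linear extensions of a two-element and a three-element poset, and $\alpha\in\{1,2,3,4,6,12\}$. It follows that $(\alpha,\beta,\gamma)=(3,4,3)$. However, exchanging the second and third vertices maps the extensions counted by $\beta$ injectively to those counted by $\alpha$. This is a contradiction.

(2) The value is $4\zeta(1,2)+2\zeta(3)=6\zeta(3)$. An admissible poset with three vertices has one or two linear extensions, and each contributes $\zeta(3)$.
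\end{proof}

These examples show that the hypotheses cannot be removed in general. We do not determine which individual indices with nonconstant diagonals admit an expression by one Yamamoto integral.

\end{document}
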